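# A subquadratic vertex kernel for Minimum Fill-in

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a kernel with $O(k^{3/2})$ vertices for Minimum Fill-in, the problem of making a graph chordal by adding at most $k$ edges. This improves the $O(k^2)$ bound obtained by Natanzon, Shamir and Sharan in 1998. The kernel is deterministic, never increases the parameter, and consists of four reduction rules. One rule shifts neighborhoods without changing the optimum, and arranges the vertices untouched by a solution into a rooted forest. Another bounds the cost of a solution locally along a branch of this forest, following the budget method of Crespelle, Pellerin and Thomassé for cograph editing. A counting lemma on forests then gives the bound.

## 1. Introduction

In an edge modification problem, we are given a graph $G$ and an integer $k$, and we ask whether changing at most $k$ pairs of vertices can bring $G$ into a fixed class. Depending on the changes allowed, one speaks of deletion, completion or editing. Most of these problems are NP-hard, and much work has gone into their preprocessing; see the survey [2]. A *kernel* is a polynomial-time algorithm that replaces $(G,k)$ by an equivalent instance whose size is bounded by a function of $k$. Kernels for graph problems are usually compared by their number of vertices.

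The first polynomial kernel for such a problem often rests on a sunflower argument: a modification is forced when avoiding it would cost more than $k$. This is wasteful, since it allows the whole of $k$ to be spent at every place in the graph. For cograph editing, Crespelle, Pellerin and Thomassé [3] replaced $k$ by a local *budget*, and lowered the cubic bound of Guillemot, Havet, Paul and Perez [7] to $O(k^2\log k)$. They expressed the hope that such an analysis would yield rules for other classes.

We carry this out for Minimum Fill-in, also called Chordal Completion. This is one of the oldest edge modification problems, and it describes the best choice of pivots in sparse Gaussian elimination [12]. Yannakakis [15] proved it NP-complete. Kaplan, Shamir and Tarjan [8] gave a kernel with $O(k^3)$ vertices. Natanzon, Shamir and Sharan [11] improved this to $O(k^2)$, and also found a polynomial-time algorithm that adds at most $8\,\mathrm{opt}^2$ edges. Since then the problem has received a subexponential parameterized algorithm [5], but to our knowledge the quadratic bound has not been improved. The recent near-linear kernel for $d$-Hitting Set [13] does not apply here: the obstructions have unbounded size, and adding an edge can create new ones.

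We prove that **Minimum Fill-in has a kernel with at most $42k^{3/2}+2k$ vertices** (Corollary 11). The main difficulty is that chordal graphs have nothing as rigid as a cotree. A large clique may meet the neighborhoods of other vertices in arbitrary subsets. We remove this freedom with the neighborhood shift of Kelmans [9], which turns out to preserve the minimum fill-in exactly when applied to an edge lying on no chordless cycle. After shifting, the vertices untouched by a solution form a forest ordered by inclusion of neighborhoods. We then shorten the branches of this forest with a budget rule.

The overall plan comes from [3]: use an unknown optimal solution to find a descending path that meets few modifications, and show that a checkable local rule applies there. Our first two rules are standard in spirit [8, 11]. Rules that complete a separator into a clique were used before, for instance in [1] for certain separators missing a single edge. The exact invariance under shifting and our fourth rule appear to be new. We do not obtain a linear number of vertices, and leave that question open.

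## 2. Notations

Graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of a vertex $v$. For a set $C$ of vertices, $N(C)$ is the set of vertices outside $C$ that have a neighbor in $C$. A pair of vertices is *inside* a set if both its ends belong to the set.

A *hole* is an induced cycle of length at least four, and a graph is *chordal* if it has no hole. A *fill set* of $G$ is a set $F$ of non-edges such that $G+F$ is chordal. The minimum size of a fill set is denoted by $\mathrm{mf}(G)$, and Minimum Fill-in asks whether $\mathrm{mf}(G)\le k$. A fill set *touches* a vertex if one of its pairs contains that vertex.

Induced subgraphs of chordal graphs are chordal. We use three other classical facts.

* **(C1)** A graph is chordal if and only if it is the intersection graph of a family of subtrees of a tree [6].
* **(C2)** If the common vertices of two chordal graphs form a clique in both, then their union is chordal [4].
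* **(C3)** Let $\sigma$ be a linear order of $V(G)$. Let $C_\sigma(v)$ be the component containing $v$ in the subgraph induced by $v$ and the vertices before it. Joining every $v$ to all of $N(C_\sigma(v))$ gives a chordal supergraph $G_\sigma$ of $G$ with $\sum_v|N(C_\sigma(v))|$ edges. If $H$ is a chordal supergraph of $G$ on the same vertices and $K$ is a clique of $H$, then $G_\sigma\subseteq H$ for some order $\sigma$ that ends with the vertices of $K$ [12].

We also use the following result as a subroutine.

**Theorem 1** (Natanzon, Shamir and Sharan [11]). *A deterministic polynomial-time algorithm computes, for every graph $G$, a fill set of size at most $8\,\mathrm{mf}(G)^2$.*

For a vertex $u$, the *$u$-components* are the connected components of $G-N[u]$. Let $B(u)$ be the set of non-edges that lie inside $N(C)$ for some $u$-component $C$. All these pairs are inside $N(u)$. The next lemma is a form of an observation of Lekkerkerker and Boland [10].

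**Lemma 2.** *Let $u$ be a vertex of $G$.*

1. *The two neighbors of $u$ on any hole form a pair of $B(u)$, and $u$ lies on a hole if and only if $B(u)\neq\varnothing$.*
2. *Every fill set that does not touch $u$ contains $B(u)$.*
3. *Let $H_0$ be a chordal supergraph of $G[N[u]]+B(u)$ on the vertex set $N[u]$. For each $u$-component $C$, let $H_C$ be a chordal supergraph of $G[C\cup N(C)]$ on the vertex set $C\cup N(C)$, in which $N(C)$ is a clique. Then the union of $H_0$ and all the $H_C$ is a chordal supergraph of $G$.*

*Proof.* If a hole passes through $x,u,y$ consecutively, its other vertices lie in one $u$-component, so $xy\in B(u)$. Conversely, if $xy$ is a non-edge inside $N(C)$, then a shortest $x$–$y$ path with interior in $C$ forms a hole with $u$. This proves (1). The same construction gives a hole in $G+F$ whenever $F$ does not touch $u$ and misses a pair of $B(u)$, which proves (2). For (3), add the graphs $H_C$ to $H_0$ one at a time and apply (C2). ∎

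## 3. Reduction rules

A rule is *safe* if it produces an equivalent instance. Whenever $k$ becomes negative, we stop and answer "no".

**Reduction rule 1** (hole rule). *If a vertex $u$ lies on no hole, delete it.*

Clearly $\mathrm{mf}(G-u)\le\mathrm{mf}(G)$. Conversely, let $F$ be a fill set of $G-u$ and put $H=(G-u)+F$. Since $B(u)=\varnothing$, we can apply Lemma 2(3) with $H_C=H[C\cup N(C)]$, taking for $H_0$ the graph $H[N(u)]$ with $u$ added as a universal vertex. This gives a fill set of $G$ contained in $F$. So the rule is safe.

**Reduction rule 2** (forced edge rule). *If $xy$ is a non-edge and there are more than $k$ non-edges inside $N(x)\cap N(y)$, add the edge $xy$ and decrease $k$ by one.*

Each such non-edge $ab$ gives a hole $xayb$. A fill set that avoids $xy$ must therefore contain all of them, so this rule is safe too.

The third rule removes no vertex. Its purpose is to make neighborhoods nested.

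**Reduction rule 3** (shifting rule). *Let $uv$ be an edge that lies on no hole, and suppose that both $N[u]\setminus N[v]$ and $N[v]\setminus N[u]$ are nonempty. For every $x\in N[v]\setminus N[u]$, replace the edge $vx$ by the edge $ux$.*

**Lemma 3.** *The shifting rule does not change $\mathrm{mf}(G)$, and it increases the sum of the squares of the degrees.*

*Proof.* Let $G'$ be the new graph, and put
$$X=N[u]\setminus N[v],\qquad Y=N[v]\setminus N[u],\qquad M=N(u)\cap N(v).$$
Only the degrees of $u$ and $v$ change, and the sum of their squares increases by $2|X||Y|$.

The graphs $G$ and $G'$ have the same number of edges, and both contain the edge $uv$. By (C3), it is enough to prove that $G_\sigma$ and $G'_\sigma$ have the same number of edges for every order $\sigma$ ending with $u$ and $v$. The last two vertices contribute $1$ in total to the sum in (C3), for both graphs.

For any other vertex $z$, the set $C=C_\sigma(z)$ avoids $u$ and $v$. Hence it is the same in both graphs, and so is $N(C)\setminus\{u,v\}$. We compare the numbers of neighbors of $C$ in $\{u,v\}$.

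* If $C$ meets $M$, this number is $2$ in both graphs.
* If $C$ avoids $M$, it cannot meet both $X$ and $Y$. Indeed, a shortest $X$–$Y$ path in $G[C]$ would form a hole with the edge $uv$. So in both graphs the number is $1$ if $C$ meets $X\cup Y$, and $0$ otherwise.

The two sums are therefore equal. ∎

The edge $uv$ lies on a hole exactly when $G-(M\cup\{u,v\})$ contains an $X$–$Y$ path. Together with Lemma 2(1), this shows that the first three rules can be tested in polynomial time.

Fix a numbering of the vertices. We write $u\succ w$ if $N[u]\supsetneq N[w]$, or if $N[u]=N[w]$ and $u$ has the smaller number. This is a strict partial order, and comparable vertices are adjacent. A *chain* is a sequence $u_1\succ u_2\succ\dots\succ u_m$ with $m\geq1$.

**Lemma 4.** *Suppose that the shifting rule does not apply to $G$. Let $F$ be a fill set, and let $U$ be the set of vertices it does not touch. Then $\succ$ is the ancestor relation of a rooted forest on $U$, and two vertices of $U$ are adjacent if and only if they are comparable.*

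*Proof.* Let $u,v\in U$ be adjacent. Suppose that the edge $uv$ lies on a hole, and let $x$ be the other neighbor of $u$ on it. By Lemma 2 we have $vx\in B(u)\subseteq F$, so $F$ touches $v$, a contradiction. Hence $uv$ lies on no hole. As the shifting rule does not apply, $u$ and $v$ are comparable.

Now let $u,v,w\in U$ be distinct, with $u\succ w$ and $v\succ w$. Then $v\in N[w]\subseteq N[u]$, so $u$ and $v$ are adjacent and thus comparable. The elements above any given element therefore form a chain, which means that the order is a forest. ∎

The first three rules still allow a single non-edge to account for a chain of length about $k$ in this forest. The last rule deals with such chains.

## 4. The fourth rule: budget and chains

We first observe that an untouched vertex splits a solution into two independent parts. For a vertex $w$, let $G^w$ be the graph obtained from $G$ by making $N[w]$ a clique. We also use a symbol $\bot$, with the conventions that $N[\bot]=\varnothing$, that $G^\bot=G$, and that no fill set touches $\bot$.

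**Lemma 5.** *Let $F$ be a fill set of $G$ that does not touch $w$, and let $F'$ consist of the pairs of $F$ that are not inside $N[w]$. Then $F'$ is a fill set of $G^w$. If $F$ is minimum, then so is $F'$.*

*Proof.* The case $w=\bot$ is trivial. Otherwise let $H=G+F$. The vertex $w$ has the same neighborhood in $H$ as in $G$, and it lies on no hole of $H$. So the $w$-components of $H$ have clique neighborhoods in $H$. Apply Lemma 2(3) to $H$, taking the complete graph on $N[w]$ for $H_0$ and induced subgraphs of $H$ for the other pieces. This shows that $G^w+F'$ is chordal.

Let $F''$ be any fill set of $G^w$. Apply Lemma 2(3) to $G$ and $w$, with $H_0=H[N[w]]$ and $H_C=(G^w+F'')[C\cup N(C)]$. This is allowed because $B(w)\subseteq F$. We obtain a fill set of $G$ contained in $(F\setminus F')\cup F''$. If $F$ is minimum, it follows that $|F''|\ge|F'|$. ∎

Let $u$ be a vertex, and suppose that $u\succ w$ or $w=\bot$. We measure the cost of completing the part of the graph between $N[u]$ and $N[w]$. Let $B(u,w)$ be the set of pairs of $B(u)$ that are not inside $N[w]$. A *local completion* for $(u,w)$ is a fill set of $G^w[N[u]]$ that contains $B(u,w)$.

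We compute one local completion by first adding $B(u,w)$ to $G^w[N[u]]$ and then running the algorithm of Theorem 1. Its size is the *budget* $c(u,w)$. Thus $c(u,w)$ is computable in polynomial time, and $|B(u,w)|\le c(u,w)$.

**Lemma 6.** *Let $F$ be a fill set of $G$ that touches neither $u$ nor $w$. Let $t$ be the number of pairs of $F$ that are inside $N[u]$ but not inside $N[w]$. Then $c(u,w)\le 8t^2$.*

*Proof.* By Lemma 5 these $t$ pairs form a fill set of $G^w[N[u]]$, and by Lemma 2(2) they include $B(u,w)$. With $b=|B(u,w)|$, Theorem 1 gives $c(u,w)\le b+8(t-b)^2\le 8t^2$. ∎

Given a chain $u_1\succ\dots\succ u_m$, we always put $u_{m+1}=\bot$. The chain is *cheap* if
$$c(u_1,u_{s+1})<s/2\qquad\text{for every } s \text{ with } 1\le s\le\min(m,k).$$

**Lemma 7.** *Suppose that $\mathrm{mf}(G)\le k$. Then no minimum fill set touches the first vertex of a cheap chain.*

*Proof.* Let $u_1\succ\dots\succ u_m$ be a cheap chain, and suppose that a minimum fill set $F$ touches $u_1$. Let $j$ be the largest index such that $F$ touches all of $u_1,\dots,u_j$. Put $Q=\{u_1,\dots,u_j\}$ and $w=u_{j+1}$, so that $F$ does not touch $w$.

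Let $q$ be the number of pairs of $F$ that meet $Q$. Since $Q$ is a clique of $G$, no pair of $F$ is inside $Q$. Hence
$$j\le q\le k.$$

Let $F'$ be the minimum fill set of $G^w$ given by Lemma 5. Each vertex $u_i$ of $Q$ satisfies $N[u_i]\supseteq N[w]$. So none of the $q$ pairs above is inside $N[w]$, and they all belong to $F'$. Moreover, passing from $G$ to $G^w$ changes neither the neighborhoods of the vertices of $Q$, nor the $u_1$-components, nor the neighborhoods of these components. We will construct a fill set of $G^w$ that is smaller than $F'$.

Put $H=G^w+F'$. By (C1), represent $H$ by subtrees $(T_v)_{v\in V(G)}$ of a tree. Let $B'$ be the set of pairs of $B(u_1)$ that are non-edges of $H$. No pair of $B'$ is inside $N[w]$.

For each $e=xy\in B'$, let $P_e$ be the shortest path of the tree from $T_x$ to $T_y$, both ends included. Choose one end $x$ of $e$ and add $P_e$ to its subtree. We do this simultaneously for all $e\in B'$, with all paths defined from the original subtrees. The enlarged sets are again subtrees. Their intersection graph $H^*$ is therefore chordal, and it contains $H$ and all pairs of $B(u_1)$. The subtrees of the vertices outside $N[u_1]$ have not changed.

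For $v\notin N[u_1]$, let $a(v)$ be the number of its neighbors in $Q$ in the graph $H$. Each of these edges is a pair of $F'$, so
$$\sum_{v\notin N[u_1]}a(v)\le q. \tag{1}$$

**Claim.** *A vertex $v\notin N[u_1]$ is incident with at most $a(v)/2$ edges of $H^*$ that are not in $H$.*

*Proof.* Each new neighbor of $v$ is the chosen end of some pair $e\in B'$ such that $T_v$ meets $P_e$. It is thus enough to count these pairs. If there is none, we are done.

Let $e=xy$ be such a pair, and let $h$ be the largest index for which $e$ is inside $N[u_h]$. We have $1\le h\le j$, since $e$ is inside $N[u_1]$ and not inside $N[w]$. For every $i\le h$, the vertex $u_i$ is adjacent to both $x$ and $y$. Its subtree meets $T_x$ and $T_y$, so it contains $P_e$, and therefore it meets $T_v$. Thus $v$ is adjacent in $H$ to $u_1,\dots,u_h$.

Writing $a=a(v)$, we obtain $1\le h\le a\le j\le\min(m,k)$. By the choice of $h$, the pair $e$ is not inside $N[u_{a+1}]$, so $e\in B(u_1,u_{a+1})$. As the chain is cheap, the number of such pairs is at most $c(u_1,u_{a+1})<a/2$. ∎

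Now apply Lemma 2(3) to $G^w$ and $u_1$. For $H_0$, take $G^w[N[u_1]]$ together with the computed local completion for $(u_1,w)$. For each $u_1$-component $C$, take $H_C=H^*[C\cup N(C)]$. Let $F''$ be the resulting fill set of $G^w$. Its pairs are of three kinds.

* *Pairs inside $N[u_1]$.* There are $c(u_1,w)<j/2\le q/2$ of them.
* *Pairs of $F'$ with an end outside $N[u_1]$.* Such a pair is inside some $C\cup N(C)$. This set is disjoint from $Q$, because every vertex of $Q$ has its closed neighborhood contained in $N[u_1]$. So there are at most $|F'|-q$ such pairs.
* *Edges of $H^*$ that are not in $H$ and have an end outside $N[u_1]$.* By the claim and (1), there are at most $q/2$ of them.

Hence $|F''|<|F'|$, which contradicts the minimality of $F'$. ∎

**Reduction rule 4** (budget rule). *If $u$ is the first vertex of a cheap chain and $B(u)\ne\varnothing$, add all pairs of $B(u)$ as edges and decrease $k$ by $|B(u)|$.*

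**Lemma 8.** *The budget rule is safe, and it can be tested in polynomial time.*

*Proof.* If $\mathrm{mf}(G)\le k$, then every minimum fill set contains $B(u)$, by Lemma 7 and Lemma 2(2). So $\mathrm{mf}(G+B(u))\le k-|B(u)|$. The converse implication is immediate.

To test the rule at $u$, put $D_1=\{u\}$. Let $D_{s+1}$ be the set of vertices $w$ such that

* $w'\succ w$ for some $w'\in D_s$, and
* $s>k$ or $c(u,w)<s/2$.

A cheap chain of length $m$ starts at $u$ exactly when $D_m\neq\varnothing$ and either $m>k$ or $c(u,\bot)<m/2$. Only the values $m\le|V(G)|$ need to be considered. ∎

## 5. The combinatorial lemma

In a rooted forest, a *descending path* is a nonempty sequence of nodes in which each node after the first is a child of the previous one. Two nodes are *incomparable* if neither is an ancestor of the other. A set of nodes is *ancestor-closed* if it contains the parent of each of its non-root nodes.

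The next lemma plays the role of the lemma on sparse paths in [3], and its proof also follows heavy paths [14]. A direct application of that method would lose a factor $\log k$. We avoid this loss by using both the square and the bound $s\le k$ in condition (3).

**Lemma 9.** *Let $k\ge1$, let $T$ be a rooted forest, and let $(U_e)_{e\in F}$ be a family of at most $k$ ancestor-closed sets of nodes. Let $f(u)$ be the number of indices $e$ with $u\in U_e$, and put $f(\bot)=0$. Suppose that:*

1. *$f(u)\ge1$ for every node $u$;*
2. *each $U_e$ contains at most $k$ incomparable pairs;*
3. *for every descending path $u_1,\dots,u_m$, with $u_{m+1}=\bot$, there is an $s$ with $1\le s\le\min(m,k)$ and*
$$s\le16\,\bigl(f(u_1)-f(u_{s+1})\bigr)^2.$$

*Then $T$ has at most $42k^{3/2}$ nodes.*

*Proof.* Put $r=\sqrt k$. In this proof, a node counts as one of its own descendants.

*Reducing each set to a path.* Let $K_e$ be the set of nodes of $U_e$ that have more than $r$ descendants in $U_e$. This set is ancestor-closed. It contains no two incomparable nodes, since their descendants would give more than $r^2=k$ incomparable pairs in $U_e$. So $K_e$ is either empty or a descending path starting at a root.

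Let $R_e=U_e\setminus K_e$, and let $u\in R_e$. Every node of $R_e$ that is comparable or equal to $u$ is a descendant of the highest ancestor of $u$ in $R_e$ (possibly $u$ itself). There are at most $r$ such nodes. Condition (2) thus gives $|R_e|(|R_e|-r)/2\le r^2$, whence $|R_e|\le2r$. The set $Z=\bigcup_e R_e$ therefore satisfies
$$|Z|\le 2kr. \tag{2}$$

Let $g(u)$ be the number of indices $e$ with $u\in K_e$, and put $g(\bot)=0$. We have $g\le f$ everywhere, and $g(u)=f(u)\ge1$ for every node $u\notin Z$. Since the sets $K_e$ are paths from roots, $g(u)$ is at least the sum of $g$ over the children of $u$. For the same reason, the sum of $g$ over any set of pairwise incomparable nodes is at most $k$.

*Heavy paths.* We now consider only the nodes with $g\ge1$. They form a subforest that contains every node outside $Z$. For each node that has children in this subforest, call one child with maximum value of $g$ *heavy*, and the others *light*. A light child has at most half the value of its parent.

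Following heavy children partitions the subforest into descending paths, the *heavy paths*. The *weight* $\gamma(\pi)$ of a heavy path $\pi$ is the value of $g$ at its first node.

Let $\pi=(p_1,\dots,p_m)$ be a heavy path, and put $p_{m+1}=\bot$. Define
$$d(p_i)=g(p_i)-g(p_{i+1}).$$
This is the number of paths $K_e$ that contain $p_i$ but not $p_{i+1}$. For a subpath $I$ of $\pi$, let $d(I)$ be the sum of $d$ over $I$. In particular $d(\pi)=\gamma(\pi)$.

Suppose that $p_a\notin Z$. Applying condition (3) to $p_a,\dots,p_m$ gives a value $s$, and we have
$$0\le f(p_a)-f(p_{a+s})\le g(p_a)-g(p_{a+s}).$$
So the subpath $I=(p_a,\dots,p_{a+s-1})$ satisfies
$$|I|\le\min\bigl(k,\,16\,d(I)^2\bigr). \tag{3}$$
Take such a subpath starting at the first node of $\pi\setminus Z$, then another starting at the first node of $\pi\setminus Z$ not yet covered, and so on. This covers $\pi\setminus Z$ by disjoint subpaths that satisfy (3).

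We draw two bounds from this cover. Since $\sum_I d(I)\le\gamma(\pi)$, we get
$$|\pi\setminus Z|\le16\,\gamma(\pi)^2. \tag{4}$$
For every $x\ge0$ we have $\min(k,16x^2)\le4r\min(x,r)$, and the function $x\mapsto\min(x,r)$ is subadditive. Hence we also get
$$|\pi\setminus Z|\le4r\sum_{p\in\pi}\min\bigl(d(p),r\bigr). \tag{5}$$

Call $\pi$ *small* if $\gamma(\pi)\le r$, and *large* otherwise.

*Small paths.* Exactly $\gamma(\pi)$ of the paths $K_e$ meet $\pi$. Therefore
$$\sum_{\pi\text{ small}}\gamma(\pi)^2=\sum_{e\in F}\ \sum_{\substack{\pi\text{ small}\\ \pi\cap K_e\ne\varnothing}}\gamma(\pi).$$
A path $K_e$ passes from one heavy path to the next through a light child, so the weight at least halves each time. Each inner sum is thus at most $2r$. By (4), the small paths contain at most $32kr$ nodes outside $Z$.

*Large paths.* On each large path, consider the last node with $g>r$. All its children have $g\le r$, so these nodes are pairwise incomparable. Consequently there are at most $k/r$ large paths.

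We bound the sum of $\min(d(p),r)$ over all nodes $p$ of large paths, distinguishing two cases.

* The node $p$ has a light child with $g>r$. This child is the first node of a large path, so there are at most $k/r$ such nodes $p$. Together they contribute at most $k$.
* The node $p$ has no such child. Then every path $K_e$ counted by $d(p)$ either ends at $p$ or continues into a small path, and it meets no large path afterwards. So each $e$ is counted at most once in this case, and these nodes also contribute at most $k$.

By (5), the large paths contain at most $8kr$ nodes outside $Z$. Adding (2), the forest has at most $(2+32+8)kr=42k^{3/2}$ nodes. ∎

## 6. The $k^{3/2}$ kernel

An instance is *reduced* if $k\ge0$ and none of the four rules applies to it.

**Theorem 10.** *If $(G,k)$ is reduced and $\mathrm{mf}(G)\le k$, then $G$ has at most $42k^{3/2}+2k$ vertices.*

*Proof.* We may assume that $G$ has a vertex. By Rule 1 it then has a hole, so $k\ge1$. Let $F$ be a minimum fill set, and let $U$ be the set of vertices that $F$ does not touch. At most $2k$ vertices lie outside $U$.

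Since Rule 3 does not apply, Lemma 4 organizes $U$ into a rooted forest $T$. For $e\in F$, let
$$U_e=\{u\in U: e\text{ is inside }N[u]\}.$$
An ancestor of $u$ has a closed neighborhood containing $N[u]$, so $U_e$ is ancestor-closed. In the notation of Lemma 9, $f(u)$ is the number of pairs of $F$ inside $N[u]$. We check the three conditions of that lemma.

1. By Rule 1, every $u\in U$ lies on a hole. By Lemma 2, the set $B(u)$ is nonempty and contained in $F$. Hence $f(u)\ge1$.

2. Let $e=xy\in F$. All vertices of $U_e$ are common neighbors of $x$ and $y$. By Lemma 4, the incomparable pairs of $U_e$ are non-edges of $G$. Since Rule 2 does not apply, there are at most $k$ of them.

3. A descending path $u_1,\dots,u_m$ of $T$ is a chain, and $B(u_1)\neq\varnothing$. Since Rule 4 does not apply, this chain is not cheap. So $c(u_1,u_{s+1})\ge s/2$ for some $s$ with $1\le s\le\min(m,k)$. The fill set $F$ touches neither $u_1$ nor $u_{s+1}$. Exactly $f(u_1)-f(u_{s+1})$ of its pairs are inside $N[u_1]$ and not inside $N[u_{s+1}]$. Lemma 6 now gives
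$$s\le2\,c(u_1,u_{s+1})\le16\,\bigl(f(u_1)-f(u_{s+1})\bigr)^2.$$

By Lemma 9, $|U|\le42k^{3/2}$. ∎

**Corollary 11.** *Minimum Fill-in has a kernel with $O(k^{3/2})$ vertices. More precisely, a deterministic polynomial-time algorithm, given $(G,k)$, either correctly reports that $\mathrm{mf}(G)>k$, or outputs an equivalent instance $(G',k')$ with*
$$0\le k'\le k\qquad\text{and}\qquad|V(G')|\le42\,k'^{\,3/2}+2k'.$$

*Proof.* Let $n=|V(G)|$. If $k\ge\binom n2$, the instance is positive, and we output the graph with no vertices and $k'=0$. Otherwise we apply the four rules in any order for as long as possible. Each rule is safe and can be tested and applied in polynomial time.

No rule increases the number of vertices or the parameter. Rule 1 decreases the number of vertices, and Rules 2 and 4 decrease the parameter. So these three rules are applied at most $n+k+1$ times in total. By Lemma 3, Rule 3 is applied at most $n^3$ times in a row, since the sum of the squares of the degrees never exceeds $n^3$. The process therefore ends in polynomial time.

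If the parameter has become negative, we report that $\mathrm{mf}(G)>k$. Otherwise we have a reduced instance $(G',k')$. If $G'$ has more than $42k'^{\,3/2}+2k'$ vertices, then Theorem 10 shows that the instance is negative, and we report this. In the remaining case we output $(G',k')$. ∎
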